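\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}

\newcommand{\av}[1]{\overline{#1}}
\newcommand{\vecr}{\boldsymbol{r}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Low-energy density of states of two-dimensional disordered Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the low-energy behavior of the Bogoliubov cumulative density of states of a two-dimensional Bose gas in a Gaussian random potential. If the disorder correlations decay faster than $(\ln r)^{3/4}/r$, we prove that it is asymptotically quadratic at all disorder and interaction strengths, with a prefactor fixed by the hydrodynamic speed of sound. The threshold reported for short-range disorder is therefore a crossover. The condition is sharp. At the borderline decay, the quadratic law holds for small disorder amplitude $\Delta$ and is replaced at large $\Delta$ by an exponent of order $\Delta^{-1/2}$. For correlations $r^{-\alpha}$ with $\alpha<1$, the cumulative density of states vanishes more slowly than any power of the energy.
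\end{abstract}

\maketitle

Disorder and repulsion act on a Bose gas in opposite ways. A random potential confines the particles to its deepest wells, whereas interactions spread them out and lock the phases of distant regions. At zero temperature the outcome is either a superfluid (SF) or a gapless insulator, the Bose glass (BG)~\cite{giamarchi,fisher}. Ultracold atoms, whose random potentials have known and adjustable statistics, have made this competition a quantitative subject~\cite{sanchez}. Since many of these gases are weakly interacting, it matters which features of the SF-BG transition are contained in Bogoliubov theory.

In one dimension, weak links between fragments of the gas produce anomalous power laws in the low-energy spectrum~\cite{ziman,refael,fontanesi}. The picture in two dimensions (2D) is less settled. Goldstone modes are generally expected to keep the spectral exponent of the clean system~\cite{chalker}, as perturbation theory confirms at weak disorder~\cite{gaul}. At strong disorder, an excess of soft modes was seen on small lattices~\cite{singh}. The closest work to ours is that of Saliba, Lugan, and Savona~\cite{saliba}, who computed the cumulative density of states (CDOS) $\N(E)$ in a Gauss-correlated potential. They found $\N(E)\propto E^\beta$, with $\beta=2$ below a threshold disorder and $\beta<2$ above it, and interpreted the threshold as the SF-BG transition. They also noted that the existence of true mean-field criticality beyond one dimension was an open problem. Later simulations of sound in speckle disorder supported the hydrodynamic speed of sound well beyond the perturbative regime, with deviations at the strongest disorder~\cite{geier}. Rigorous results include Kozlov's low-energy asymptotics for uniformly elliptic acoustic operators (see Ref.~\cite{pastur}), and moment conditions that separate homogenization from trapping in resistor networks~\cite{flegel}. They do not cover the Bose gas, whose density solves a nonlinear equation, comes arbitrarily close to zero, and has statistics that are not known in advance.

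In this work, we determine the low-energy CDOS analytically, with no restriction on the strength of disorder or interaction. Our approach is to bound the probability of a very small ground-state density, and to convert that bound into a count of Bogoliubov modes. For the model of Ref.~\cite{saliba} we obtain $\beta=2$ throughout the phase diagram, together with the exact prefactor. We also identify the decay of correlations at which a disorder-driven change of exponent does occur.

We set $\hbar=2m=1$ and take the correlation length $\eta$ as the unit of length, so that the unit of energy is $E_c=\hbar^2/(2m\eta^2)$. Let $\rho$ be the mean-field density multiplied by the coupling constant, and $\phi=\sqrt\rho$. At chemical potential $\mu$, the ground state obeys the Gross-Pitaevskii equation (GPE)
\begin{equation}\label{gpe}
\nabla^2\phi=W\phi,\qquad W=V-\mu+\rho .
\end{equation}
The excitation energies $E_j$ are the positive eigenvalues of the Bogoliubov--de Gennes equations~\cite{mora}. In terms of the sum and difference of the amplitudes $u$ and $v$, these read
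\begin{equation}\label{bdg}
\mathcal L_1(u-v)=E(u+v),\quad \mathcal L_3(u+v)=E(u-v),
\end{equation}
with $\mathcal L_1=-\nabla^2+W$ and $\mathcal L_3=\mathcal L_1+2\rho$. The potential $V$ is a centered Gaussian field with continuous configurations and
\begin{equation}
\av{V(\vecr)V(\vecr')}=\Delta^2F(|\vecr-\vecr'|),
\end{equation}
where $F(0)=1$ and $F(r)\to0$ at infinity. Such a field is mixing, hence ergodic. Reference~\cite{saliba} uses $F(r)=e^{-r^2/2}$.

We restrict $V$ to a square box of side $L$ with periodic boundary conditions, and let $\N_L(E)$ be the number of $E_j\in(0,E]$ per unit area, or zero if the ground state is empty. We write $\N_-(E)$ and $\N_+(E)$ for the lower and upper limits of $\av{\N_L(E)}$ as $L\to\infty$. Our results hold for both. As shown below, $\rho$ converges to a stationary field on the plane, and the interaction energy $U=\av\rho$ takes every positive value as $\mu$ varies. Two response coefficients enter the results,
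\begin{equation}\label{response}
\chi=\lim_{L\to\infty}\av{\frac{\partial U_L}{\partial\mu}},\qquad
\rho_s=\lim_{\ell\to\infty}\frac1{\ell^2}\min_\theta\int_Q\rho|\nabla\theta|^2 .
\end{equation}
Here $U_L$ is the spatial mean of $\rho$ in the box, $Q$ is a square of side $\ell$, and $\theta=x$ on its boundary. Thus $\chi$ is the dimensionless compressibility and $f_s=\rho_s/U$ is the superfluid fraction.

To classify the correlations, we compare $F$ with
\begin{equation}
G(r)=\frac{\ln^\nu(e+r)}{(1+r)^\alpha},\qquad 0<\alpha\le1,\quad\nu\ge0,
\end{equation}
and denote the case $\alpha=1$, $\nu=3/4$ by $G_c$. Throughout, $c$ and $C$ are positive constants that depend only on $F$ and may change from line to line, while $C'$ may also depend on $\Delta$ and $\mu$. So may the meaning of ``small $E$'' and ``large $R$.'' The sign $\asymp$ means that the ratio of the two sides lies between $c$ and $C$. Covariances with $F\asymp G$ exist: it suffices to superpose the functions $e^{-r^2/2t^2}$, $t\ge e$, with weight $t^{-1-\alpha}\ln^\nu t$. With $s=\ln(1/E)$, we prove the following for all $\mu$.

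(i) \emph{If $F/G_c\to0$ at infinity, then for every $\Delta$ one has $\rho_s>0$, $0<\chi\le1$, and}
\begin{equation}\label{debye}
\lim_{E\to0^+}\frac{\N_\pm(E)}{E^2}=\frac{\chi}{8\pi\rho_s}.
\end{equation}
In ordinary units this is Debye's law $\N(E)\sim E^2/(4\pi\hbar^2v_s^2)$, with the hydrodynamic velocity $mv_s^2=f_sU/\chi$.

(ii) \emph{If $F\asymp G_c$, there is a $\Delta_1>0$, depending only on $F$, such that Eq.~(\ref{debye}) holds for $\Delta<\Delta_1$. For $\Delta\ge\Delta_1$ and small $E$,}
\begin{equation}\label{marginal}
E^{C/\sqrt\Delta}\le\N_\pm(E)\le E^{c/\sqrt\Delta}.
\end{equation}
\emph{In particular, $\N_\pm(E)/E^2$ diverges at large $\Delta$.}

(iii) \emph{If $F\asymp(1+r)^{-\alpha}$ with $0<\alpha<1$, then for every $\Delta$ and small $E$,}
\begin{equation}\label{long}
-\ln\N_\pm(E)\asymp(s/\sqrt\Delta)^\alpha(\ln s)^{1-\alpha/4}.
\end{equation}

We also obtain a statement on intermediate energies.

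(iv) \emph{For any $F$ and $\Delta$, the mean exponent between $E_*=\exp[-\exp(c\mu^2/\Delta^2)]$ and $E_c=1$ satisfies}
\begin{equation}\label{window}
\frac{\ln[\N_+(1)/\N_-(E_*)]}{\ln(1/E_*)}\to0
\end{equation}
\emph{as $\mu\to-\infty$, that is, as $U\to0$.}

The derivation starts from four estimates that hold for any positive solution of the GPE in any locally bounded potential. Let $B_R$ be a disk of radius $R$ and $\|\cdot\|_R$ the $L^2$ norm on it. For a compactly supported Lipschitz function $f$, integration by parts gives
\begin{equation}\label{gs}
\int\left[|\nabla(f\phi)|^2+Wf^2\rho\right]=\int\rho|\nabla f|^2 .
\end{equation}
Let $\zeta$ be a smooth cutoff equal to 1 on $B_R$ and to 0 outside $B_{2R}$, with $z\equiv(\int|\nabla\zeta|^4)^{1/2}\le C/R$. Taking $f=\zeta^2$ and applying the Cauchy-Schwarz inequality, we get the first estimate,
\begin{equation}\label{upper}
\|\rho\|_R\le\|(\mu-V)_+\|_{2R}+C/R .
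\end{equation}

For the second, fix a smooth function $b\ge0$ with $\int b^2=1$, supported in a disk of radius $r_1\le1/2$ such that $F\ge1/2$ on $[0,2r_1]$. Put $\lambda=\int|\nabla b|^2$, and let $b_{\vecr}$ be $b$ centered at $\vecr$. The choice $f=b_{\vecr}/\phi$ yields
\begin{equation}\label{well}
\int b_{\vecr}^2\,\rho\ge\mu-\lambda-Y(\vecr),\qquad Y(\vecr)=\int b_{\vecr}^2\,V .
\end{equation}
We call $\vecr$ a \emph{well} if $Y(\vecr)\le\mu-\lambda-1$. The density then reaches at least 1 within distance $1/2$ of $\vecr$.

The third estimate compares two positive solutions $\phi$ and $\psi$ in $B_{2R}$, by a localized form of the Brezis-Oswald argument~\cite{brezis}. With $\sigma=\psi/\phi$ and $D=\psi^2-\phi^2$, the GPE gives $\nabla\cdot(\rho\nabla\sigma)=\rho\sigma D$. We multiply by $f^2(\sigma-1/\sigma)$, integrate, and complete the square in $\nabla\sigma$:
\begin{equation}
\int f^2D^2\le\int|\nabla f|^2\frac{D^2}{\phi^2+\psi^2}\le\int|\nabla f|^2|D| .
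\end{equation}
With $f=\zeta^2$ this implies, whatever the potential,
\begin{equation}\label{unique}
\|\psi^2-\phi^2\|_R\le C/R .
\end{equation}

The fourth estimate limits how fast the density can decay. The function $y=\ln\phi$ satisfies $\nabla^2y+|\nabla y|^2=W$, to which we apply an integral estimate of the Bernstein type~\cite{cirant}. Let $T$ be the traceless part of the Hessian of $y$, and let $X^2$, $P^2$, $Z^2$, and $J$ be the integrals of $\zeta^4$ times $(\nabla^2y)^2$, $\mathrm{tr}\,T^2$, $|\nabla y|^4$, and $|\nabla y|^2\nabla^2y$, respectively. Integrations by parts, justified by $y\in W^{2,p}_{\rm loc}$ for all finite $p$, give
\begin{align}
|P^2-X^2/2|&\le C(X+P)(Zz)^{1/2},\nonumber\\
|J|&\le PZ/\sqrt2+2Z^{3/2}z^{1/2}.
\end{align}
The first line holds because $(\nabla^2y)^2/2-\mathrm{tr}\,T^2$ is the divergence of $\nabla y\,\nabla^2y-\frac12\nabla|\nabla y|^2$. The second uses $\nabla\cdot(|\nabla y|^2\nabla y)=2|\nabla y|^2\nabla^2y+2\nabla y\cdot T\nabla y$, and the fact that $T$ has eigenvalues $\pm(\mathrm{tr}\,T^2/2)^{1/2}$. Since $\sqrt2PZ\le P^2+Z^2/2$, and the terms containing $z$ can be absorbed by Young's inequality,
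\begin{equation}\label{bernstein}
\int\zeta^4W^2=X^2+2J+Z^2\ge\frac{X^2+Z^2}{4}-Cz^2 .
\end{equation}
Morrey's inequality bounds the oscillation of $y$ on $B_R$ by $C(RZ)^{1/2}$. Using Eq.~(\ref{upper}) to bound $W$, we obtain
\begin{equation}\label{harnack}
\ln\frac{\max_{B_R}\rho}{\min_{B_R}\rho}\le C\left(1+R\,\|V-\mu\|_{4R}\right)^{1/2}.
\end{equation}

These estimates settle the thermodynamic limit of the density. By ergodicity the plane contains wells, and a box that contains one has a positive ground state. Along any sequence of boxes exhausting the plane, Eqs.~(\ref{upper}), (\ref{well}), and (\ref{harnack}) bound the ground states above and below on each disk, and Eq.~(\ref{bernstein}) makes them equicontinuous. Every limit point is a positive solution on the plane, and by Eq.~(\ref{unique}) there is only one. The ground states therefore converge locally uniformly. By uniqueness the limit $\rho$ is stationary and mixing, and $\av{\rho^2}<\infty$ by Eq.~(\ref{upper}).

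We now bound the probability $p(s)$ that $\min_{B_1}\rho<e^{-s}$, assuming $|F|\le CG$. Three standard facts on centered Gaussian variables will be used~\cite{lifshits}. (a) The supremum of an almost surely bounded family with variances at most $\varsigma^2$ deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2\varsigma^2}$. (b) The mean of the maximum of $q$ variables with mutual $L^2$ distances at least $\varsigma$ is at least $c\varsigma\sqrt{\ln q}$. (c) If $\mathcal A$ is a set of configurations symmetric under $V\to-V$, and $h=\Delta\,F*\omega$ for a finite signed measure $\omega$, then
\begin{equation}\label{shift}
\Prob(\mathcal A+h)\ge\Prob(\mathcal A)\exp\Big(-\frac12\iint F\,d\omega\,d\omega\Big).
\end{equation}

We first show that a large disk $B_R$ is very likely to contain a well. Let $q=\lfloor\sqrt R\rfloor$, cut the central square of side $q^2$ into $q^2$ squares $Q_i$ of side $q$, and consider
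\begin{equation}
\Phi=\frac1{q^2}\sum_i\max_{\vecr\in Q_i}[-Y(\vecr)] .
\end{equation}
The variance of $Y$ is at least $\Delta^2/2$, and its covariance is below $\Delta^2/4$ beyond a fixed distance. Hence $\av\Phi\ge c\Delta\sqrt{\ln R}$ by (b). Moreover, $\Phi$ is the supremum of the variables $-q^{-2}\sum_iY(\vecr_i)$ over $\vecr_i\in Q_i$. Separating identical and adjacent squares from the other pairs, we bound their variances by
\begin{equation}\label{variance}
\frac{C\Delta^2}{q^2}\Big[1+\sum_{d=1}^{q}d\,G(qd)\Big]\le C\Delta^2G(R).
\end{equation}
In the absence of a well, $\Phi\le\lambda+1-\mu$, which is less than $\av\Phi/2$ for large $R$. By (a), this has probability at most $2\exp[-c\ln R/G(R)]$.

Next, $\|V\|_{4R}$ is the supremum of $\int fV$ over normalized $f$ supported in $B_{4R}$. Its mean is at most $C\Delta R$. By the Schur test, the variances are at most $\Delta^2\int_{B_{8R}}|F|\le C\Delta^2R^2G(R)$. Outside a second event of probability at most $2\exp[-c\ln R/G(R)]$, we thus have $\|V-\mu\|_{4R}\le\Delta R\sqrt{\ln R}$. Outside both events, Eqs.~(\ref{well}) and (\ref{harnack}) give
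\begin{equation}
\min_{B_R}\ln\rho\ge-C\sqrt\Delta\,R(\ln R)^{1/4}.
\end{equation}
Choosing $R$ so that the right-hand side equals $-s$, we find for large $s$
\begin{equation}\label{tail}
p(s)\le e^{-cI(s)},\quad I(s)=(s/\sqrt\Delta)^\alpha(\ln s)^{1-\nu-\alpha/4}.
\end{equation}
For $G=G_c$ the logarithms cancel, and $I(s)=s/\sqrt\Delta$. If $F/G_c\to0$, the two variance bounds hold with $o(G_c(R))$ in place of $CG(R)$, so that $c$ in Eq.~(\ref{tail}) can be taken arbitrarily large. Consequently $p(s)\le e^{-3s}$ for large $s$, and
\begin{equation}\label{moment}
\av{\rho^{-2}}<\infty ,
\end{equation}
for all $\Delta$ in case (i) and for $\Delta<\Delta_1=(c/3)^2$ in case (ii).

To count the excitations, we write $u-v=\phi\theta$. Equation~(\ref{bdg}) becomes $\mathcal L_1\phi\theta=E^2\mathcal L_3^{-1}\phi\theta$. By Eq.~(\ref{gs}), the $E_j^2$ are then the nonzero min-max values of $S[\theta]/K[\theta]$, where
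\begin{align}
S[\theta]&=\int\rho|\nabla\theta|^2,\nonumber\\
K[\theta]&=\max_w\int\left(2\rho\theta w-\rho|\nabla w|^2-2\rho^2w^2\right).\label{K}
\end{align}
The second line is the variational form of $\langle\phi\theta,\mathcal L_3^{-1}\phi\theta\rangle$. It shows that $0\le K[\theta]\le\frac12\int\theta^2$, and it lets us decouple regions although $K$ is nonlocal. On a rectangle $Q$, define $K_+$ by leaving $w$ free on the boundary, and $K_-$ by imposing $w=0$ there. Let $n_+(E)$ be the number of min-max values of $S/K_+$ up to $E^2$, with $\theta$ free. Let $n_-(E)$ be the number of those of $S/K_-$ strictly below $E^2$, with $\theta=0$ on the boundary. For any partition into rectangles, $K$ lies between $\sum K_-$ and $\sum K_+$. The number of modes, including the zero mode, therefore lies between $\sum n_-$ and $\sum n_+$.

A crude bound is available on cells with sides at most 1. Let $\gamma=\max\rho/\min\rho$ on the cell. If $\int\rho\theta=0$, the mean of $w$ drops out of the first term of Eq.~(\ref{K}), and the Poincar\'e inequality gives $K_+[\theta]\le\gamma\int\rho\theta^2$. The condition $S\le E^2K_+$ then implies $\int|\nabla\theta|^2\le E^2\gamma^2\int\theta^2$. Comparison with the Neumann Laplacian yields
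\begin{equation}\label{crude}
n_+(E)\le C(1+E^2\gamma^2).
\end{equation}
By Eq.~(\ref{harnack}), all moments of $\gamma$ are bounded uniformly in $L$ and in the position of the cell, including at the edge of the box.

Now tile the box with squares of fixed side $\ell\ge1$. By Eq.~(\ref{crude}), any layer of fixed width along the edge contributes $O(L)$ modes on average. On a tile whose distance to the edge diverges, the density converges uniformly to the infinite-volume one. The min-max values are continuous under this convergence, so that $n_+$ is upper and $n_-$ lower semicontinuous. Stationarity and Fatou's lemma, with the domination (\ref{crude}), give
\begin{equation}\label{bracket}
\frac{\av{n_-(E)}}{\ell^2}\le\N_-(E)\le\N_+(E)\le\frac{\av{n_+(E)}}{\ell^2}.
\end{equation}
From here on, $n_\pm$ and $K_\pm$ refer to a square of side $\ell$ and to the infinite-volume density.

The form $K$ contains the compressibility. Differentiating the GPE gives $\partial_\mu\phi=\mathcal L_3^{-1}\phi$, hence $\partial_\mu U_L=2K[1]/L^2\in[0,1]$. It follows that $U$ is continuous and nondecreasing in $\mu$. Its range is $(0,\infty)$ by Eqs.~(\ref{upper}) and (\ref{well}). The tiling argument also places all limit points of $\av{K[1]}/L^2$ between $k_-(\ell)$ and $k_+(\ell)$, where $k_\pm(\ell)=\av{K_\pm[1]}/\ell^2$ and $0<k_-\le k_+\le1/2$.

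To close this gap, let $w\ge0$ be the maximizer for $K_+[1]$. The local term $2\rho w-2\rho^2w^2$ is at most $1/2$, so that $\int\rho|\nabla w|^2\le\ell^2/2$. Replacing $w$ by $\min(w,\tau)$ lowers the integrand only where $\rho<1/(2\tau)$, and there by at most $1/2$. Multiplying the result by $\min[1,\mathrm{dist}(\vecr,\partial Q)]$ gives a trial function for $K_-[1]$. For any $\epsilon>0$, this raises the gradient term by at most $\epsilon\ell^2/2+(1+1/\epsilon)\tau^2\int\rho$, with the integral taken over the boundary layer of unit width. In that layer the local term drops by at most $1/2+2\tau^2\rho^2$. Therefore
\begin{equation}
\limsup_{\ell\to\infty}(k_+-k_-)\le\tfrac12\Prob[\rho<1/(2\tau)]+\epsilon/2 .
\end{equation}
Letting $\tau\to\infty$ and $\epsilon\to0$, we conclude that $\chi$ exists, that $0<\chi\le1$, and that $k_\pm(\ell)\to\chi/2$.

We can now derive Eq.~(\ref{debye}) from Eq.~(\ref{moment}). Set $\ell=M/E$ with $M$ fixed, and rescale $Q$ to the unit square, on which the density is $\rho_\ell(\vecr)=\rho(\ell\vecr)$. Write $S_\ell$ for the rescaled $S$, and $K_\ell$ for either of the rescaled forms $K_\pm/\ell^2$. The modes to be counted are the min-max values of $S_\ell/K_\ell$ up to $M^2$. Almost surely,
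\begin{equation}\label{Klimit}
K_\ell[\theta_\ell]\to\frac\chi2\int\theta^2\quad\text{whenever }\theta_\ell\to\theta\text{ in }L^2 .
\end{equation}
Indeed, for a fixed $\theta$ that is constant on dyadic squares, we partition $Q$ into tiles of side $q$. The ergodic theorem places the limit points of $K_\ell[\theta]$ between $k_-(q)\int\theta^2$ and $k_+(q)\int\theta^2$, and we let $q\to\infty$. The uniform bound $K_\ell[\theta]\le\frac12\int\theta^2$ extends the result to all convergent sequences.

For $S_\ell$ we use the homogenization theorem of Ruf and Ruf (Ref.~\cite{ruf}, Theorem~3.1 and its Dirichlet version). For a stationary ergodic field with $\av\rho$ and $\av{\rho^{-1}}$ finite, it states that $S_\ell$ almost surely $\Gamma$-converges in $L^1$, with either boundary condition. By isotropy the limit is $\rho_s\int|\nabla\theta|^2$, with $\rho_s$ given by Eq.~(\ref{response}) and
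\begin{equation}
1\big/\,\av{\rho^{-1}}\le\rho_s\le\av\rho .
\end{equation}
This means that $\liminf S_\ell[\theta_\ell]\ge\rho_s\int|\nabla\theta|^2$ whenever $\theta_\ell\to\theta$ in $L^1$, and that each $\theta$ has a recovery sequence along which $S_\ell$ tends to this value. Compactness comes from H\"older's inequality,
\begin{equation}\label{holder}
\|\nabla\theta\|^2_{L^{4/3}}\le\Lambda_\ell\,S_\ell[\theta],\qquad\Lambda_\ell^2=\int\rho_\ell^{-2}.
\end{equation}
By Eq.~(\ref{moment}) and the ergodic theorem, $\Lambda_\ell^2$ converges almost surely and in mean. Since $W^{1,4/3}$ embeds compactly in $L^2$, and $K_\ell[1]\to\chi/2$ controls the mean of $\theta$, any sequence with bounded $S_\ell+K_\ell$ has a subsequence converging in $L^2$.

It follows that the $j$th min-max value of $S_\ell/K_\ell$ tends to $2\rho_s/\chi$ times the $j$th Dirichlet or Neumann eigenvalue of the unit square. For the upper bound, use the span of recovery sequences of the first $j$ Laplacian eigenfunctions. By the parallelogram law, their linear combinations are again recovery sequences. For the lower bound, extract $L^2$ limits of the first $j$ eigenfunctions of $S_\ell/K_\ell$. They remain orthogonal and nonzero by Eq.~(\ref{Klimit}), and the lower $\Gamma$-limit applies to their span. Thus, for all but countably many $M$, the numbers $n_\pm$ converge almost surely to the numbers of Laplacian eigenvalues below $\chi M^2/(2\rho_s)$.

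It remains to exclude a contribution of rare configurations to the average. Following the piecewise approximation method of Ref.~\cite{birman}, cut the unit square into $q^2$ equal squares. If $\theta$ has zero mean on each, the Sobolev-Poincar\'e inequality and Eq.~(\ref{holder}), applied on each square, give $\int\theta^2\le Cq^{-1}\Lambda_\ell S_\ell[\theta]$. For $q>CM^2\Lambda_\ell$ we then have $S_\ell>M^2K_\ell$ on a subspace of codimension $q^2$. Hence
\begin{equation}
n_-\le n_+\le(1+CM^2\Lambda_\ell)^2 ,
\end{equation}
which is uniformly integrable, and the averages $\av{n_\pm}$ converge too. We insert them in Eq.~(\ref{bracket}), divide by $E^2$, and let first $E\to0$ and then $M\to\infty$. By Weyl's law for the square, both bounds tend to $\chi/(8\pi\rho_s)$. This proves (i) and the first part of (ii).

The remaining statements rest on isolated islands of fluid. Fix $r_0\ge1$ and $k\ge1$, and let $R$ exceed a constant depending on $r_0$ and $F$. We call $B_{2R}$ a \emph{trap} if its center is a well, $|V-\mu|\le R$ throughout, and $V-\mu\ge k^2$ for $r_0\le r\le R$. Equation~(\ref{upper}) then gives $\int_{B_R}\rho^2\le CR^4$ and $\int_{B_R}\rho\le CR^3$. To estimate the decay in the barrier we use an Agmon weight~\cite{agmon}. With $d=\min(r-r_0,R-r)$, take $f=0$ for $d\le0$, $f=d$ for $0\le d\le1$, and $f=e^{k(d-1)/2}$ for $d\ge1$. Equation~(\ref{gs}) yields
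\begin{equation}
\tfrac34k^2\int_{d\ge1}f^2\rho\le\int_{0\le d\le1}\rho\le CR^3 .
\end{equation}
On the ring $R/2\le r\le R/2+1$ we have $f^2\ge e^{kR/4}$. Let $\theta$ equal 1 inside this ring and fall linearly to 0 across it, so that $S[\theta]\le CR^3e^{-kR/4}$. Choosing $w\propto\theta$ in Eq.~(\ref{K}), and using Eq.~(\ref{well}), we find
\begin{equation}
K_-[\theta]\ge\frac{(\int\rho\theta^2)^2}{S[\theta]+2\int\rho^2\theta^2}\ge\frac c{R^4}.
\end{equation}
The central square of side $2R$ thus has a Dirichlet mode with squared energy at most $CR^7e^{-kR/4}$. By Eq.~(\ref{bracket}),
\begin{equation}\label{trap}
\N_-(E)\ge\frac{\Prob(\text{trap})}{4R^2}\qquad\text{for }E\ge e^{-kR/10}.
\end{equation}

We construct traps by shifting typical configurations, as in the theory of entropic repulsion~\cite{bdz,feldheim}. By (a) and a union bound over unit cells, the symmetric event $\mathcal A$ that $|V|\le A_0\Delta\sqrt{\ln R}$ on $B_{2R}$ has probability at least $1/2$, for a suitable constant $A_0$. Suppose that $F\asymp G$, and choose
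\begin{equation}
\omega=\sqrt{\ln R}\left[\frac{A_1\,\mathbf 1_{B_R}}{\pi R^2G(R)}-A_2\,\delta_0\right].
\end{equation}
The convolution of $F$ with $\mathbf 1_{B_R}/[\pi R^2G(R)]$ lies between two constants $c_1$ and $C_1$ on $B_{2R}$. Take $c_1A_1=A_0+3$ and $A_2/2=C_1A_1+A_0+1$, and then $r_0$ such that $A_2F\le1$ for $r\ge r_0$. A configuration in $\mathcal A+h$ satisfies $V\le-\Delta\sqrt{\ln R}$ on the support of $b$, and $V\ge2\Delta\sqrt{\ln R}$ for $r_0\le r\le R$. For large $R$ it is a trap with $k^2=\Delta\sqrt{\ln R}$. Equation~(\ref{shift}) gives $\Prob(\text{trap})\ge\frac12\exp[-C\ln R/G(R)]$. Setting $kR/10=s$ in Eq.~(\ref{trap}), we obtain for small $E$
\begin{equation}\label{lower}
\N_-(E)\ge e^{-CI(s)}.
\end{equation}

For the matching upper bound, take a square of side $\ell\le E^{-1/2}$. If $\rho\ge E$ on it, the Poincar\'e inequality gives $S>E^2K_+$ for all $\theta$ of zero mean, and $n_+=1$. The opposite event has probability at most $C\ell^2p(s)$, while $\av{n_+^2}\le C'\ell^4$ by Eq.~(\ref{crude}). The Cauchy-Schwarz inequality and Eq.~(\ref{bracket}) yield $\N_+\le\ell^{-2}+C'\ell\,p^{1/2}$. With $\ell=\min(E^{-1/2},p^{-1/6})$ and Eq.~(\ref{tail}),
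\begin{equation}\label{upperN}
\N_+(E)\le C'\left[E+e^{-cI(s)}\right].
\end{equation}
In case (ii), $I(s)=s/\sqrt\Delta$. Equations~(\ref{lower}) and (\ref{upperN}) then give Eq.~(\ref{marginal}), once $c$ is reduced so that $c<\sqrt{\Delta_1}$. In case (iii), $I(s)=o(s)$, and they give Eq.~(\ref{long}).

To prove (iv), let $\mu$ be large and negative, and choose $R$ such that $A_0\Delta\sqrt{\ln R}=|\mu|/4$. Take $\omega=-4(|\mu|/\Delta)\delta_0$, and $r_0$ such that $|F|\le1/16$ for $r\ge r_0$. A configuration in $\mathcal A+h$ has $V\le-7|\mu|/4$ on the support of $b$, and it is a trap with $k^2=|\mu|/2$. Equations~(\ref{shift}) and (\ref{trap}) give $\N_-(E_*)\ge\exp(-C\mu^2/\Delta^2)$ at $E_*=e^{-R}$. On the other hand, Eqs.~(\ref{harnack}), (\ref{crude}), and (\ref{bracket}) bound $\ln\N_+(1)$ by a $\Delta$-dependent constant plus $C|\mu|^{1/2}$. The numerator of Eq.~(\ref{window}) is thus $O(\mu^2)$, whereas the denominator is $R=\exp(c\mu^2/\Delta^2)$.

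The borderline $G_c$ has a simple interpretation. To isolate an island by a barrier of radius $R$, the potential must be raised by about $\Delta\sqrt{\ln R}$, since other wells would otherwise fill the barrier with fluid. This costs $\ln R/G(R)$ in log-probability, and suppresses tunneling by an exponent $\sqrt\Delta\,R(\ln R)^{1/4}$. A power law with a variable exponent requires the two to be proportional. Gauss-correlated disorder lies far on the short-range side of this balance, and even $1/r$ correlations obey Debye's law. The exponents $\beta<2$ of Ref.~\cite{saliba} therefore cannot describe the $E\to0$ limit of the continuum model. Statement (iv) shows that small apparent exponents nevertheless occur over a window whose logarithmic width diverges at weak interaction. This is consistent with simulations limited to energies above about $10^{-2}E_c$, although we do not derive the position of the crossover line found there.

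Some questions lie beyond our bounds. In case (ii) they establish two distinct regimes and the order of magnitude of the exponent, but not its exact value or a single critical $\Delta$. They do not decide whether $\rho_s$ vanishes when Debye's law fails. Finally, they concern Bogoliubov theory, which describes the limit of large particle density at fixed $U$, and they do not exclude a Bose glass at finite density.

In conclusion, we determined the low-energy Bogoliubov CDOS of the 2D Bose gas in Gaussian disorder. For correlations decaying faster than $(\ln r)^{3/4}/r$ there is no mean-field transition in the CDOS: it follows Debye's law, with the hydrodynamic speed of sound, at every disorder and interaction strength. A disorder-driven departure from this law appears at the borderline decay, and slower power-law correlations destroy it at any disorder. With short-range disorder, the SF-BG boundary must therefore be set by quantum fluctuations beyond the quadratic theory.

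\end{document}
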